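\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Moduli of normal bundles of Brill--Noether curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $r\geq 4$ and $g \geq 2$, we determine exactly when a general stable bundle on a general curve of genus $g$ is the normal bundle of an embedding in $\pp^r$: the only obstruction is a count of dimensions. When this count fails, we show that a general embedding is locally determined by its normal bundle, with at most finitely many exceptions for each $r$.
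\end{abstract}

\maketitle

\section{Introduction}

How general is the normal bundle of a general curve in $\pp^r$? Let $C$ be a general complex curve of genus $g\geq 2$. Up to projective equivalence, its nondegenerate maps $f\colon C\to\pp^r$ of degree $d$ depend on
\[\rho(d,g,r)=(r+1)d-rg-r(r+1)\]
parameters. When $\rho\geq 0$ they lie in a single component of the space of stable maps, whose members are the \defi{Brill--Noether curves} (BN-curves). The normal bundle $N_f$ has rank $r-1$ and degree $(r+1)d+2g-2$, and stable bundles with these invariants depend on $(r-1)^2(g-1)+1$ parameters. One would therefore expect the number of moduli of $N_f$ to be
\begin{equation}\label{expected}
\min\big(\rho(d,g,r),\ (r-1)^2(g-1)+1\big).
\end{equation}

Most work on $N_f$ shows that it shares some particular property with a general bundle. This is now understood for interpolation \cite{ALY, LV4, LV}, and in many cases for stability \cite{CLV, CS, CJL, Liu}; see \cite{survey} for a survey. The closest result to ours is due to Ballico and Ramella \cite{BR}. Using reducible curves, they showed that on any curve of genus $g\geq 2$, and for $r\geq 3$, a general stable bundle is a normal bundle once $d\geq(5r-8)g+2r^2-5r+4$. Our main result gives the exact answer for a general curve.

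\begin{ithm}\label{main}
Let $r\geq 4$, and let $C$ be a general curve of genus $g\geq 2$. A general stable bundle on $C$ of rank $r-1$ and degree $(r+1)d+2g-2$ is the normal bundle of a nondegenerate embedding $C\subset\pp^r$ if and only if
\[\rho(d,g,r)\geq (r-1)^2(g-1)+1.\]
\end{ithm}

This inequality is equivalent to $d\geq (r-2)g+3+\frac{3(g-1)}{r+1}$. In this range, any open dense property of vector bundles holds for the normal bundle of a general BN-curve. For example, Lange's bound for subbundles of a general bundle \cite{Lange} gives a strong form of stability:

\begin{icor}\label{segre}
If $r \geq 4$, $g \geq 2$, and the inequality of Theorem~\ref{main} holds, then every proper nonzero subbundle $S$ of the normal bundle $N$ of a general BN-curve satisfies $\mu(N/S)-\mu(S)\geq g-1$.
\end{icor}

In lower degree, \eqref{expected} predicts a local Torelli theorem. Define the \defi{number of moduli} of $N_f$ to be the rank of the Kodaira--Spencer map
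\[\kappa_f\colon H^0(f^*T_{\pp^r})\to H^1(N_f^\vee\otimes N_f).\]
For a general BN-curve, this rank is $\rho$ exactly when every first-order deformation of $f$ that preserves $N_f$ comes from $\operatorname{PGL}_{r+1}$.

\begin{ithm}\label{moduli}
Fix $r\geq 4$. For all but finitely many $(d,g)$ with $g\geq 2$ and $\rho(d,g,r)\geq 0$, the number of moduli of the normal bundle of a general BN-curve is given by \eqref{expected}. There are no exceptions with $d\geq (r-2)g+3$, or with $d\leq g+r$.
\end{ithm}

We do not know whether any exceptions occur in Theorem~\ref{moduli}. We also do not treat $r=3$, where Theorem~\ref{main} is false as stated: the pair $(d,g)=(6,2)$ satisfies the inequality, but $H^0(N_f(-2))\neq 0$ by \cite{quadrics}, so $N_f$ is not general.

The proofs bound the space of first-order deformations of $f$ along which $N_f$ is constant. The dimension of this space is upper semicontinuous, so we may work with nodal curves. The main difficulty is that such a deformation of a reducible curve acquires poles when restricted to a component. We control these poles in three degenerations.

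First, we attach a $2$-secant rational curve of degree $r-2$. After a scaling limit which suppresses the poles, this imposes three explicit linear conditions.

Second, we attach a $2$-secant rational curve of degree $r-1$. This creates $r-2$ new deformations, which are indexed by polynomials of degree at most $r-3$. The conditions of the first degeneration can be specialized to values of these polynomials, and this is how we prove their independence.

Third, we attach a polygon of secant lines. Here the poles created by each line are removed by its two neighbors. This is needed only for Theorem~\ref{moduli}.

Section~\ref{prelim} sets up the deformation problem. The three degenerations occupy Sections~\ref{short}, \ref{long}, and~\ref{polygon}, and Section~\ref{elliptic} treats the elliptic curves at which the induction starts. The theorems are deduced in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

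\subsection{Notation}

We work over $\cc$, with $r\geq 4$, and $\pp^r$ is the space of lines in a vector space $V$. Until Section~\ref{proofs}, a \defi{curve} $X$ is a nondegenerate unramified map $f\colon X\to\pp^r$ from a connected nodal curve such that $L=f^*\O(1)$ satisfies $H^1(L)=0$. The smooth curves of given degree and genus form an irreducible family, and every curve has a smoothing with smooth total space.

The map $f$ is given by $v\in H^0(L)\otimes V$, which we view locally as a $V$-valued function. At a smooth point $x$, set $T_x=\langle v(x),v'(x)\rangle\subset V$. Write
\[E=E_X=N_f^\vee\otimes L,\qquad F=E^\vee=N_f(-1).\]
Then $E$ is the subsheaf of $V^\vee\otimes\O_X$ consisting of those $\xi$ such that
\begin{equation}\label{conormal}
\xi(v)=\xi(v')=0\quad\text{(equivalently, } \xi(v)=\xi'(v)=0\text{)}
\end{equation}
on every branch, and such that at every node, with coordinates $z$ and $s$ on the two branches,
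\begin{equation}\label{node}
(\partial_z\xi)(\partial_s v)=(\partial_s\xi)(\partial_z v).
\end{equation}
Indeed, in formal coordinates the ideal of a node is $(zs,w_3,\ldots,w_r)$. A $1$-form $a\,dz+b\,ds+\sum c_i\,dw_i$ along $X$, conormal to both branches, is a combination of $d(zs)$ and the $dw_i$ exactly when $\partial_zb=\partial_sa$ at the node. This is the description of Hartshorne and Hirschowitz \cite{HH}, with the gluing made explicit. It holds equally for deformations of $f$ over $\cc[\epsilon]/(\epsilon^2)$ with constant source.

\subsection{Deformations Preserving the Normal Bundle}

\begin{defin}
Let $W(X)$ be the vector space of pairs consisting of $\dot v\in H^0(L)\otimes V$ and a homomorphism $E\to V^\vee\otimes\O_X$, written $\xi\mapsto\dot\xi$, such that $v+\epsilon\dot v$ and $\xi+\epsilon\dot\xi$ satisfy \eqref{conormal} and \eqref{node} for all local sections $\xi$ of $E$. Let $\Wb(X)$ be its quotient by the \defi{trivial} elements
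\[\dot v=Av,\qquad \dot\xi=-\xi A+c\,\xi\qquad (A\in\End V,\ c\in\cc).\]
\end{defin}

Thus an element of $W(X)$ is a deformation of $v$ together with a trivialization of the resulting deformation of $E$. Set
\[w(d,g)=\rho(d,g,r)-(r-1)^2(g-1)-1=(r+1)(d-r-1)-(r^2-r+1)(g-1).\]
Note that
\begin{equation}\label{steps}
w(d+r-2,g+1)=w(d,g)-3,\qquad w(d+r-1,g+1)=w(d,g)+r-2.
\end{equation}

\begin{lem}\label{corank}
For a smooth curve $C$, we have $\dim\operatorname{coker}\kappa_f=\dim\Wb(C)-w(d,g)$. If $\Wb(C)=0$, then $\ker\kappa_f=\mathfrak{pgl}(V)$.
\end{lem}

\begin{proof}
Since $\det N_f=L^{r+1}\otimes K_C$ and $\det F=L^2\otimes K_C$, a deformation preserving either $N_f$ or $E$ preserves $L$. So the Kodaira--Spencer maps for $N_f$ and $E$ have the same kernel. The map $W(C)\to\ker\kappa_f$ is surjective, with kernel $\cc v\oplus\End E$. The trivial elements form a space of dimension $(r+1)^2+1$. It remains to substitute $h^0(f^*T_{\pp^r})=(r+1)d-r(g-1)$ and $\chi(E^\vee\otimes E)=-(r-1)^2(g-1)$.
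\end{proof}

For a smooth point $x$ and $\xi\in E|_x=T_x^\perp$, an element of $W(X)$ gives a covector $\dot\xi_x\in V^\vee$. Given smooth points $x,y$ with $T_x\cap T_y=0$, consider the linear functionals
\begin{align*}
P(\xi;x,y)&=\dot\xi_x(v(y))+\xi(\dot v(y)) &&\text{for }\xi\in\langle T_x,v(y)\rangle^\perp,\\
Q(\theta,u;x,y)&=\dot\theta_x(u)-\dot\theta_y(u) &&\text{for } u\in V \text{ and } \theta\in\langle T_x,T_y,u\rangle^\perp.
\end{align*}
They vanish on trivial elements, and so descend to $\Wb(X)$.

\begin{defin}
A \defi{pair} consists of two functionals $P(\xi;x,y)$ and $P(\eta;y,x)$. A \defi{triple} is a pair together with a third functional, which is either
\begin{enumerate}
\item $P(\theta;x,y)$, where $\theta\in\langle T_x,T_y\rangle^\perp$; or
\item $Q(\theta,u;x,y)$, where $r\geq 5$, $u\notin T_x+T_y$, and $\xi(u)=\eta(u)=0$.
\end{enumerate}
\end{defin}

\begin{lem}\label{semicont}
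In a one-parameter family of curves with smooth total space and smooth general fiber, $\dim\Wb$ is upper semicontinuous. Any pairs and triples on the special fiber extend to nearby fibers, and the dimension of their common kernel is also upper semicontinuous.
\end{lem}

\begin{proof}
Work over the local ring of the base. The elements of $W$ of the generic fiber that extend to the total space form a saturated submodule of $(H^0(L)\otimes V)\oplus\Hom(E,V^\vee\otimes\O)$. So they specialize to a space of the same dimension. For such an element, $\xi+\epsilon\dot\xi$ is a section of the deformation of $E$ away from the nodes. This sheaf is locally free and the nodes have codimension two, so it is a section everywhere. Hence the specializations lie in $W$ of the special fiber. Finally, $\xi$, $\eta$, and $\theta$ range over vector spaces whose dimensions are constant as the curve and $x,y,u$ vary, so pairs and triples extend.
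\end{proof}

In particular, $\dim\Wb(X)\geq w(d,g)$ for every curve. We call $X$ \defi{good} if equality holds. If some curve is good, then so is the general smooth curve of that degree and genus, and its Kodaira--Spencer map is surjective.

\subsection{Bridges}\label{bridges}

Let $C$ be a smooth curve. Fix points $x,y\in C$, and local coordinates and trivializations of $L$ at both; write $z$ for the coordinate at $x$. A \defi{bridge} of degree $e$ is a rational curve $R$, attached to $x$ at $s=0$ and to $y$ at $s=\infty$, on which
\[v(s)=p_0+p_1s+\cdots+p_es^e,\qquad p_0=v(x),\quad p_e=v(y).\]
We set $p_{-1}=v'(x)$ and $p_{e+1}=v'(y)$, and require that $p_0,\ldots,p_e$ be a basis of a subspace $\Lambda$ containing neither $p_{-1}$ nor $p_{e+1}$. Then $X=C\cup R$ is a curve. Each formula below has a \defi{mirror image}, obtained by exchanging $x$ with $y$, $s$ with $1/s$, and $p_i$ with $p_{e-i}$.

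Near $x$, the bundle $E_X|_C$ consists of those $\xi\in E_C$ with $\xi(x)(p_1)=0$. So an element of $W(X)$ induces a meromorphic map $\xi\mapsto\dot\xi$ on $E_C$, with polar part at $x$ of the form
\begin{equation}\label{polar}
\xi\mapsto \xi(p_1)\,\alpha_x/z.
\end{equation}
The \defi{residue} $\alpha_x\in V^\vee$ equals $\dot\xi(x)$ for any $\xi$ with $\xi(x)=0$ and $\xi'(x)(p_1)=1$. By \eqref{conormal}, it kills $p_{-1}$, $p_0$, and $p_1$. If all residues vanish, the element restricts to an element of $W(C)$.

A section of $E|_R\otimes\O_{\pp^1}(k)$, or briefly a \defi{section of degree $k$}, is a $V^\vee$-valued polynomial $\zeta=\zeta_0+\cdots+\zeta_ks^k$ satisfying \eqref{conormal} and $\zeta_0(p_{-1})=\zeta_k(p_{e+1})=0$. It is glued at $x$ to those $\xi$ with
\begin{equation}\label{glue}
\xi(x)=\zeta_0,\qquad \xi'(x)(p_1)=\zeta_1(p_{-1}).
\end{equation}
Its variation $\dot\zeta$ is again a polynomial of degree at most $k$. For $k=2$, the equations \eqref{conormal} become
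\begin{equation}\label{quadratic}
\zeta_0(v)=s^2\zeta_2(v),\qquad \zeta_1(v)=-2s\,\zeta_2(v).
\end{equation}

Linearizing \eqref{quadratic} will relate the entries $(a,b)$ and $(a+2,b+2)$ of a matrix. Call a \defi{chain} a set of indices $(a,a+k)$, where $k$ is fixed and $a$ runs over the integers of one parity in $[0,e]$. Every chain contains an index $(a,b)$ with $b\notin[1,e-1]$, apart from the \defi{exceptional chain} $(1,1),(3,3),\ldots,(e-1,e-1)$, which exists when $e$ is even.

\section{Degeneration with a rational curve of degree $r-2$}\label{short}

\begin{prop}\label{shortprop}
Suppose that $m$ triples on a smooth curve $C$ have common kernel $K\subset\Wb(C)$. Then there is a union $X$ of $C$ and $m$ bridges of degree $r-2$ with $\dim\Wb(X)\leq\dim K$.
\end{prop}

\begin{proof}
Set $e=r-2\geq 2$. We describe one bridge; the computation applies to all $m$ at once, provided that we allow poles at all $2m$ points of attachment.

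\emph{Step 1: A scaling limit.} Suppose that $p_{-1},\ldots,p_{e+1}$ is a basis of $V$, with dual basis $p_i^*$. Attach the bridge $\sum q_is^i$, where $q_0=p_0$, $q_e=p_e$, and $q_i=\tau p_i$ for $0<i<e$. Rescale the dual vectors $q_i^*$ accordingly. The bundle $E_X|_C$ does not depend on $\tau$. So restriction to $C$ maps $W(X)$ to a fixed space $\mathcal W$, namely the solutions on $E_X|_C$ of the linearization of \eqref{conormal}. In $\mathcal W$, the vanishing of the residues defines $W(C)$.

Choose a frame $\xi_1,\ldots,\xi_{e+1}$ of $E_C$ near $x$ with $\xi_i(x)=p_i^*$, and with $\xi_i'(x)(p_1)=0$ for $i\geq 2$. To an element of $\mathcal W$, attach $A_x\in\End V$ as follows. Set $A_xp_0=\dot v(x)$ and $A_xp_{-1}=\dot v'(x)$. For $i,j\geq 1$, let the entry $p_i^*A_xp_j$ be minus the constant term of $\dot\xi_i(p_j)$, and let the remaining entries be zero. Then
\[\dot\xi_i(x)=-p_i^*A_x\quad\text{for $i\geq 2$, and also for $i=1$ if $\alpha_x=0$.}\]
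Let $A_y$ be the mirror image, and set $B=A_y-A_x$, with entries $B_{ij}=p_i^*Bp_j$. We claim that $W(X)\to\mathcal W$ is injective, and that its image satisfies
\begin{equation}\label{three}
B_{e+1,e}=B_{-1,0}=\sum_{a\text{ even}}B_{aa}=0,\qquad \alpha_x=O(\tau),\qquad\alpha_y=O(\tau),
\end{equation}
where $O(\tau)$ denotes a linear function on $\mathcal W$ with coefficients of size $O(\tau)$.

The bundle $E|_R$ is generically generated by the sections $sp_{-1}^*$ and $p_{e+1}^*$ of degree $1$, and the sections $q_{a+2}^*-2q_{a+1}^*s+q_a^*s^2$ of degree $2$, where $0\leq a\leq e-2$. By \eqref{glue}, the variation of $sp_{-1}^*$ is $\alpha_x/\tau-s\,p_{-1}^*A_y$. So \eqref{conormal} gives
\begin{equation}\label{s1}
\alpha_x|_\Lambda=0,\qquad p_{-1}^*(\dot v-A_yv)=0\quad\text{on }R.
\end{equation}
At $s=0$ this reads $B_{-1,0}=0$, and the mirror image is $B_{e+1,e}=0$. For the sections of degree $2$, equation \eqref{quadratic} gives
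\begin{equation}\label{s2}
q_{a+2}^*(\dot v-A_xv)=s^2\,q_a^*(\dot v-A_yv)\quad\text{on }R.
\end{equation}
Write $M_{ab}=q_a^*(\dot q_b)$. Linearizing \eqref{node} for $sp_{-1}^*$ at $x$, and taking the mirror image, we get
\begin{equation}\label{s3}
M_{11}=(A_x)_{11}-B_{-1,-1},\qquad M_{e-1,e-1}=(A_y)_{e-1,e-1}+B_{e+1,e+1}.
\end{equation}

Equation \eqref{s2} determines the differences $M_{a+2,b+2}-M_{ab}$ from the data on $C$. The entries with $b\notin[1,e-1]$ are known, and \eqref{s3} takes care of the exceptional chain. With \eqref{s1} and its mirror image, this determines $\dot v$ on $R$. The extreme coefficients of each $\dot\zeta$ are given by gluing, and in degree $2$ the middle coefficient is then determined by \eqref{quadratic} and \eqref{node}. This proves injectivity.

Since $M_{00}=(A_x)_{00}$, equation \eqref{s2} shows that for even $a\leq e$,
\[M_{aa}=(A_x)_{aa}-B_{00}-B_{22}-\cdots-B_{a-2,a-2}.\]
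Compare this with $M_{ee}=(A_y)_{ee}$ if $e$ is even, and with \eqref{s3} if $e$ is odd. In both cases we obtain $\sum_{a\text{ even}}B_{aa}=0$.

Finally, let $\eta$ be the member of the frame at $y$ with value $p_{-1}^*$. Linearizing \eqref{node} for $sp_{-1}^*$ at $y$ gives
\[\alpha_x(p_{e+1})/\tau=\dot\eta'(y)(q_{e-1})+\eta'(y)(\dot q_{e-1}).\]
The vector $\dot q_{e-1}$ is $O(\tau)$ modulo $p_e$: use \eqref{s1} and its mirror image, the coefficient of $s^{e+1}$ in \eqref{s2}, and \eqref{s3}. As $\eta'(y)$ kills $p_e$, and $\alpha_x$ kills $\Lambda$ and $p_{-1}$, we conclude that $\alpha_x=O(\tau)$. The same holds for $\alpha_y$, which proves the claim.

Letting $\tau\to 0$, we find that for small $\tau$, the dimension of $W(X)$ is at most that of the subspace of $W(C)$ defined by the first three equations of \eqref{three} for all the bridges.

\emph{Step 2: Choosing the basis.} Perturbing the given triples does not increase $\dim K$, so we may assume that they are general. In particular $\xi(p_{e+1})$, $\eta(p_{-1})$, and $\theta$ are nonzero. Take $\Lambda=\ker\xi\cap\ker\eta$. In type (1), choose its basis so that $\theta=p_{e-1}^*$. In type (2), choose it so that $u=p_1$ and $\theta=p_2^*$. Up to scalars, the triple is then $B_{e+1,e}$, $B_{-1,0}$, $B_{ij}$, where $(i,j)$ is $(e-1,e)$ or $(2,1)$.

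Now replace $p_i$ by $p_i+tp_j$. On $W(C)$, the maps $A_x$ and $A_y$ are independent of the basis modulo $\Hom(V/T_x,T_x)$ and $\Hom(V/T_y,T_y)$, and this ambiguity does not affect \eqref{three}. So the first two functionals in \eqref{three} are unchanged. Since $i$ and $j$ have opposite parity, the third changes by $\pm tB_{ij}$. Taking $t$ large completes the proof.
\end{proof}

\begin{cor}\label{2r-2}
A general elliptic curve of degree $2r-2$ is good.
\end{cor}

\begin{proof}
For a rational normal curve, $F\simeq\O_{\pp^1}(2)^{\oplus(r-1)}$ and $\Wb\simeq\End F/\cc$, so the curve is good. Write $[u]\in H^0(F)$ for the image of $u\in V$. A triple of type (1) sends $\Psi\in\End F$ to $\xi(\Psi[v(y)])$, $\eta(\Psi[v(x)])$, and $\theta(\Psi[v(y)])$. The section $[v(y)]$ vanishes doubly at $y$, so it spans a constant line in $\cc^{r-1}$. These lines are distinct for distinct $y$, since they trace out the projection of the curve from a tangent line. Hence a general triple is independent. Now apply Proposition~\ref{shortprop} and \eqref{steps}.
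\end{proof}

\section{Elliptic curves}\label{elliptic}

Elliptic curves of low degree need not be good, and the following lemma is a substitute. We use Atiyah's classification \cite{Atiyah}, and the semistability of the normal bundle of a general nondegenerate elliptic curve of any degree in any projective space. The latter is \cite[Theorem 3.1]{CS}; the case of elliptic normal curves is due to Ein and Lazarsfeld \cite{EL}.

\begin{lem}\label{faithful}
Let $C$ be a general elliptic curve of degree $d$, with $r+1\leq d\leq 2r-3$. For general $x\in C$ and $u\in F|_x$, the map $\End F\to F|_x$ given by $\Psi\mapsto\Psi u$ is injective. If $d=r+1$, then we may take $u=[v(y)]$ for general $y\in C$, and $\dim\End F\in\{1,2,4\}$.
\end{lem}

\begin{proof}
The bundle $F$ is semistable of rank $r-1$ and degree $2d$. If $(r,d)$ is $(4,5)$ or $(6,8)$, it is therefore stable, and there is nothing to prove. We exclude these cases, so that $r\geq 5$.

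\emph{Case 1: $\mu(F)\leq 3$.} This includes $d=r+1$. Projection from $y$ gives an exact sequence (see \cite[Proposition 6.3]{ALY})
\[0\to\O(2y)\to F\to F'\to 0.\]
Here the subbundle is spanned by $[v(y)]$, and $F'$ is the twisted normal bundle of a general elliptic curve of degree $d-1$ in $\pp^{r-1}$. So $F'$ is semistable of slope $\frac{2d-2}{r-2}>\mu(F)$, and $\Hom(F',F)=0$. Thus $\Psi\mapsto\Psi[v(y)]$ embeds $\End F$ in $H^0(F(-2y))$. A nontrivial indecomposable globally generated bundle on $C$ has slope greater than $1$, while $F(-2y)$ is semistable of slope at most $1$. So the sections of $F(-2y)$ generate a trivial subsheaf, and independent sections remain independent at a general point $x$.

Suppose that $d=r+1$. Then $F$ has $\gcd(r-1,4)$ stable factors. If there are at most two, then $\dim\End F\in\{1,2,4\}$. If there are four, each has degree $(r+1)/2$. The translations of order dividing $r+1$ preserve $F$ and move such a factor in an orbit of size four. So the factors are distinct, and $\dim\End F=4$.

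\emph{Case 2: $3<\mu(F)<4$.} It suffices to find one unramified map for which $F$ is semistable, with each stable factor occurring at most twice. Indeed, the factors have rank at least $2$, so the conclusion holds for the associated graded bundle, and it is an open condition.

Let $\pi\colon C\to\bar C$ be the quotient by a cyclic group of order $d$, and let $L=\pi^*\bar L$ with $\deg\bar L=1$. Then $H^0(L)$ is a sum of $d$ distinct characters $\chi$. For a set $S$ of characters, the map from the corresponding sections to the bundle of principal parts $\mathcal P^1(L)$ descends to a map $\bigoplus_{\chi\in S}P_\chi\to\mathcal P^1(\bar L)$, where the $P_\chi$ are distinct line bundles of degree $0$. Let $\bar E_S$ be its kernel. For $|S|\geq 2$, it has rank $|S|-2$ and degree at least $-2$, with equality exactly when $S$ defines an unramified map of degree $d$.

For the set $S_0$ of all characters, $\bar E_{S_0}$ is semistable. So all nonzero subsheaves of any $\bar E_S$ have negative degree, and those of degree $-1$ are stable. Call $S$ \defi{balanced} if every subsheaf of $\bar E_S$ of degree $-1$ has rank at most $\frac12\rk\bar E_S$. This means that $\bar E_S$ is semistable of degree $-2$. Call a balanced $S$ \defi{doubled} if $\bar E_S\simeq G\oplus G$ for some $G$. We remove characters using three observations.

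(i) If $S$ is balanced and $\rk\bar E_S=2n+1$, then any $S\smallsetminus\chi$ is balanced. It is not doubled. Otherwise, as $\dim\operatorname{Ext}^1(P_\chi,G)=1$, one copy of $G$ would split off $\bar E_S$, leaving a summand of degree $-1$ and rank $n+1$.

(ii) If $S$ is balanced but not doubled, and $\rk\bar E_S=2n$, then $\bar E_S$ has at most two subsheaves of degree $-1$ and rank $n$. Each maps nontrivially to at least $n+2$ of the $2n+2$ bundles $P_\chi$, by the formula for the rank of $\bar E_T$ with $T \subset S$. So some $P_\chi$ receives a nonzero map from each of them, and $S\smallsetminus\chi$ is balanced.

(iii) Suppose that $S_0$ is doubled, and set $G_\chi=\ker(G\to P_\chi)$. Then $\bar E_{S_0\smallsetminus\chi}\simeq G\oplus G_\chi$, and this copy of $G$ is its only subsheaf of degree $-1$ and rank at least $\rk G$. Choose $\chi'$ so that it maps nontrivially to $P_{\chi'}$. Then $S_0\smallsetminus\{\chi,\chi'\}$ is balanced, with stable factors $G_{\chi'}$ and $G_\chi$. These have different determinants, so it is not doubled.

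We thus find a balanced set of size $r+1$, unless $d=r+2$ is even. In Case 2 that forces $(r,d)=(6,8)$, which was excluded. Now $\bar E_S$ has at most two stable factors $G$. Each $\pi^*G$ is a sum of distinct stable bundles, because $\End(\pi^*G)=\bigoplus_\chi\Hom(G,G\otimes P_\chi)$ is a twisted group algebra of a cyclic group, hence a product of copies of $\cc$. So $F=\pi^*\bar E_S^\vee$ is as required.
\end{proof}

\section{Degeneration with a rational curve of degree $r-1$}\label{long}

\textbf{Setup.} Let $C$ be a smooth curve, let $R$ be a general bridge of degree $e=r-1\geq 3$ attached at general points $x$ and $y$, and let $X=C\cup R$. Let $\lambda$ be an equation of the hyperplane $\Lambda$, and let $H$ be the space of sections of degree $2$ on $R$.

\begin{lem}\label{vanishing}
An element of $W(X)$ that vanishes on $C$ is zero.
\end{lem}

\begin{proof}
After rescaling the coordinate at $y$, we have $p_{e+1}=p_{-1}+\sum_{i=0}^e\gamma_ip_i$. Let $\lambda,p_0^*,\ldots,p_e^*$ be the basis dual to $p_{-1},\ldots,p_e$. Then $H$ has basis $s\lambda$ together with
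\[\zeta^{(a)}=p_{a+2}^*-2p_{a+1}^*s+(p_a^*-\gamma_a\lambda)s^2\qquad(0\leq a\leq e-2),\]
and these sections generate $E|_R$. For an element vanishing on $C$, we have $\dot\zeta=s\dot\zeta_1$ for all $\zeta\in H$. By \eqref{quadratic} and \eqref{node}, it suffices to show that $\dot v=0$.

Set $M_{ab}=p_a^*(\dot p_b)$ and $t_b=\lambda(\dot p_b)$; both vanish for $b\notin[1,e-1]$. Linearizing \eqref{quadratic} for $\zeta=\zeta^{(a)}$ gives
\begin{equation}\label{recursion}
M_{a+2,b+2}=M_{ab}-\gamma_at_b
\end{equation}
and $\dot\zeta_1(p_n)=2(M_{a+1,n}-M_{a+2,n+1})$ for $0\leq n\leq e$. In particular $\dot p_1\in\langle p_{-1},p_0,p_1\rangle$ and $\dot p_{e-1}\in\langle p_{e-1},p_e,p_{e+1}\rangle$. Since $\xi'(v')=-\xi(v'')$ on $C$, the linearizations of \eqref{node} at the two nodes are
\begin{align*}
\dot\zeta_1(p_{-1})&=-t_1\zeta_0(v''(x)),\\
\dot\zeta_1(p_{e+1})&=-t_{e-1}\zeta_2(v''(y))-2\gamma_{a+1}(M_{e-1,e-1}-\gamma_{e-1}t_{e-1}).
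\end{align*}
Subtracting, and writing $j=a+1$, we obtain for $1\leq j\leq e-1$ an equation
\begin{equation}\tag{$*_j$}
\sum_n\gamma_n(M_{j,n}-M_{j+1,n+1})+\gamma_jM_{e-1,e-1}=t_1U_j+t_{e-1}U_j'.
\end{equation}
The vectors $U,U'\in\cc^{e-1}$ take arbitrary values as $v''(x)\in V/T_x$ and $v''(y)\in V/T_y$ vary.

We may assume that $\gamma$, $U$, and $U'$ are general. Indeed, the assertion depends only on the $p_i$ and these two second derivatives. It is an open condition, invariant under $\operatorname{GL}(V)$ and rescaling of the local coordinates. It thus suffices to know that $(v,v',v'')$ at $x$ and $y$ has a dense orbit, with the second derivatives taken modulo $T_x$ and $T_y$. For $r\geq 5$, the six vectors are independent. For $r=4$, the two second derivatives have proportional representatives outside $T_x\oplus T_y$, and rescaling $z$ makes these equal.

For general $\gamma$, the solutions of \eqref{recursion} form a space of dimension at most $e-1$. This is because the $t_b$ determine every chain but the exceptional one, while for $e$ even the chain through $(0,0)$ imposes the condition $\sum_{a\text{ even}}\gamma_at_a=0$. As there are $e-1$ equations $(*_j)$, and $U$ and $U'$ are general, it suffices to show that the only solution with $t_1=t_{e-1}=0$ is zero. This last condition is open in $\gamma$. We check it for
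\[c=\lfloor e/2\rfloor,\qquad \sum\gamma_ip_i=\begin{cases}p_c&\text{if $e$ is odd,}\\ p_c+p_1&\text{if $e$ is even.}\end{cases}\]

A chain below the diagonal begins with $0$. So for $j=e-1,e-2,\ldots,c+1$ in turn, \eqref{recursion} reduces $(*_j)$ to $\pm t_{2c-j}=0$. Hence $t_b=0$ for $b<c$, and $M$ vanishes below the diagonal. A chain above the diagonal ends with $0$. So $(*_j)$ again reads $\pm t_{2c-j}=0$ for $2\leq j<c$, and also for $j=1<c$ when $e$ is odd. Thus $t_b=0$ for all $b\neq c$.

On the diagonal, $M_{00}=M_{ee}=0$, and $M_{a+2,a+2}=M_{aa}$ except that $M_{c+2,c+2}=M_{cc}-t_c$. Equation $(*_c)$ reads
\[M_{cc}-M_{c+1,c+1}+M_{e-1,e-1}=0.\]
If $e$ is odd, this is $\pm t_c=0$, and we are done. If $e$ is even, then $M_{1,c}=t_c$ and $M_{2,c+1}=M_{22}=0$, so $(*_1)$ reads
\[t_c+M_{11}+M_{e-1,e-1}=0.\]
For $c$ even, the chain through $(0,0)$ gives $t_c=0$, and then $(*_1)$ gives $M_{11}=0$. For $c$ odd, $(*_1)$ gives $M_{11}=0$, and then $(*_c)$ gives $t_c=0$. In every case $\dot v=0$.
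\end{proof}

Let $\Pi$ be the space of polynomials of degree at most $r-3$. By \eqref{quadratic}, there is a surjection $H\to\Pi$, written $\zeta\mapsto a_\zeta$, with kernel $\langle s\lambda\rangle$, such that
\[\zeta(s)(v(t))=(s-t)^2a_\zeta(t).\]
The same holds after deformation. So each $\sigma\in W(X)$ defines $\varphi_\sigma\in\Hom(H,\Pi)$ by
\begin{equation}\label{phi}
\dot\zeta(s)(v(t))+\zeta(s)(\dot v(t))=(s-t)^2\varphi_\sigma(\zeta)(t).
\end{equation}
Trivial elements give multiples of $a$. We therefore obtain linear maps
\[\varphi\colon\Wb(X)\to\Hom(H,\Pi)/\langle a\rangle\qquad\text{and}\qquad\beta\colon\Wb(X)\to\Pi,\quad\beta_\sigma=\varphi_\sigma(s\lambda).\]
Comparing coefficients in \eqref{phi}, the coefficient of $t^i$ in $\beta_\sigma$ is
\begin{equation}\label{beta}
\lambda(p_{-1})\,\alpha_x(p_{i+2})=\lambda(p_{e+1})\,\alpha_y(p_i).
\end{equation}
So each of $\beta_\sigma$, $\alpha_x$, $\alpha_y$ determines the other two. By Lemma~\ref{vanishing}, restriction embeds $\ker\beta$ in $\Wb(C)$.

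\begin{prop}\label{longprop}
Suppose that $C$ is good, or is an elliptic curve as in Lemma~\ref{faithful}. Let $k$ be the dimension of the cokernel of its Kodaira--Spencer map. Then $X$ is good, $\ker\beta=\Wb(C)$, and $\rk\beta=r-2-k$.
\end{prop}

\begin{proof}
It suffices to prove that $\rk\beta\leq r-2-k$. For then, by Lemma~\ref{corank} and \eqref{steps},
\[\dim\Wb(X)\leq\dim\Wb(C)+r-2-k=w(d+r-1,g+1),\]
and equality must hold. If $C$ is good, the bound is clear.

In the elliptic case, let $\mathcal A\subset\End F$ be the annihilator under Serre duality of the image of the Kodaira--Spencer map for $E$. It has dimension $k$, and contains no nonzero scalar because $\det E$ varies. An element of $W(X)$ gives a deformation of $f|_C$ with a meromorphic trivialization of $E_C$. Its Kodaira--Spencer class is therefore the coboundary of the polar parts \eqref{polar}. In local coordinates normalized by an invariant differential, this gives
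\[\alpha_x(\Psi[p_1])+\alpha_y(\Psi[p_{e-1}])=0\qquad\text{for all }\Psi\in\mathcal A.\]
Using \eqref{beta}, view these as linear conditions on $\alpha_x\in(F|_x/\langle[p_1]\rangle)^\vee$. If we scale $p_{e-1}$ towards $0$, the second term tends to $0$. The first term alone gives $k$ independent conditions, by Lemma~\ref{faithful}. So the conditions are independent for a general bridge.
\end{proof}

\begin{defin}
A curve \defi{has enough triples} if there are $\lfloor\frac13\dim\Wb\rfloor$ triples whose members are linearly independent on $\Wb$, and a pair which is injective on their common kernel.
\end{defin}

\begin{prop}\label{enough}
For $b\geq 0$, a general curve of degree $r+1+(r-1)b$ and genus $b+1$ has enough triples. If $b\geq 1$, it is good.
\end{prop}

\begin{proof}
For $b=0$ the series is complete, so $\Wb\simeq\End F/\cc$. By Lemma~\ref{faithful}, this space has dimension $0$, $1$, or $3$, and $\Psi\mapsto\Psi[v(y)]$ embeds it in $F|_x/\langle[v(y)]\rangle$; likewise with $x$ and $y$ exchanged. In dimension $1$, a general pair is therefore injective. In dimension $3$, we obtain an independent triple of type (1) by choosing $\theta$, then $\xi$, then $\eta$.

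Now assume the result for $C$, and let $X=C\cup R$ be as in the setup. By Proposition~\ref{longprop} and Lemma~\ref{semicont}, it suffices to show that $X$ has enough triples. Let $K\subset\Wb(C)$ and $\tilde K\subset\Wb(X)$ be the common kernels of the given triples on $C$, and write $n=\rk\beta$. Since $\ker\beta=\Wb(C)$, these triples remain independent on $\Wb(X)$, and we have an exact sequence
\[0\to K\to\tilde K\xrightarrow{\beta}\operatorname{Im}\beta\to 0.\]

\emph{The map $\varphi$ is injective on $\tilde K$.} Some pair $P(\xi;x,y)$, $P(\eta;y,x)$ is injective on $K$, and we can choose a bridge at $x,y$ with $\xi(p_1)=\eta(p_{e-1})=0$. The existence of such a pair is an open condition on the bridge, so it holds for $R$. Suppose that $\sigma\in\tilde K$ and $\varphi_\sigma\in\langle a\rangle$. Then $\beta_\sigma=0$, so $\sigma\in K$. Choose $\zeta\in H$ with $\zeta_0=\xi$. The coefficient of $t^{r-3}$ is $\xi(v(y))=0$ in $a_\zeta$, and is $P(\xi;x,y)(\sigma)$ in $\varphi_\sigma(\zeta)$. So $P(\xi;x,y)$ kills $\sigma$, as does its mirror image. Hence $\sigma=0$.

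\emph{Functionals on $R$.} For distinct smooth points $s,t,t'$ of $X$ lying on $R$, equation \eqref{phi} gives
\begin{align*}
P(\zeta(s);s,t)&=(s-t)^2\varphi_\sigma(\zeta)(t)\qquad\text{whenever }a_\zeta(t)=0,\\
P(\lambda;s,t)&=\tfrac{(s-t)^2}{s}\,\beta_\sigma(t),\\
Q(\lambda,v(t');s,t)&=\left(\tfrac{(s-t')^2}{s}-\tfrac{(t-t')^2}{t}\right)\beta_\sigma(t').
\end{align*}
The functionals $\varphi_\sigma(\zeta)(t)$, with $a_\zeta(t)=0$, form an irreducible family with no common zero on $\tilde K\smallsetminus 0$. Indeed, if they all vanish, then $\varphi_\sigma(\zeta)=c(t)a_\zeta$ for a rational function $c$ with $c\,\Pi\subset\Pi$, so $c$ is constant. Consequently, general members of this family have maximal rank on any given subspace of $\tilde K$.

\emph{Choosing the triples.} Set $m=\lfloor(\dim K+n)/3\rfloor$ and $m_1=\max(0,3m-n)$, so that $m_1\leq\dim K$. We also have $m_1\leq m$ unless $(\dim K,n)=(2,1)$. That case does not occur: if $b=0$ then $\dim K\leq 1$, and otherwise $n=r-2\geq 2$. If $r=4$, then $n=2$ and $m_1=m$.

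At general points of $R$, take $m_1$ triples of type (1) with $\eta=\theta=\lambda$ and $\xi$ general. Take also $m-m_1$ triples of type (2) with $\xi=\eta=\theta=\lambda$ and $u=v(t')$. Type (2) is used only when $e\geq 4$, so $u\notin T_s+T_t$. Among the resulting functionals, $3m-m_1\leq n$ are values of $\beta_\sigma$ at general points; these are independent on $\tilde K$ and vanish on $K$. The other $m_1$ are independent on $K$. So all $3m$ are independent on $\tilde K$.

Their common kernel has dimension at most $2$. Up to scalars, a general pair on $R$ consists of two general functionals $\varphi_\sigma(\zeta)(t)$ and $\varphi_\sigma(\tilde\zeta)(s)$, so it is injective on this kernel.
\end{proof}

\section{Degeneration with a polygon of secant lines}\label{polygon}

\begin{lem}\label{polylem}
Let $x_1,\ldots,x_m$ be general points on a smooth curve $C$, indexed modulo $m$, with $m\geq 4$. Let $K\subset\Wb(C)$ be the common kernel of the functionals
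\[P(\theta;x_{j+1},x_j)\qquad\text{for all $j$ and all }\theta\in\langle T_{x_j},T_{x_{j+1}},v(x_{j+2})\rangle^\perp.\]
Then there is a union $X$ of $C$ and $m$ secant lines with $\dim\Wb(X)\leq\dim K$.
\end{lem}

\begin{proof}
Let $x_j^\delta$ be the point with local coordinate $\delta$ near $x_j$. Form $X_\delta$ by attaching the lines $\ell_j$ joining $x_j^\delta$ to $x_{j+1}$. The bundle $E|_{\ell_j}$ is generated by sections of degree at most $1$, and these include the constant sections $\theta\in\langle T_{x_j^\delta},T_{x_{j+1}}\rangle^\perp$. Their variations, like $\dot v$, are determined by their values at the nodes. So an element of $W(X_\delta)$ is determined by its restriction to $C$. Write $\alpha_j$ and $\alpha_j'$ for its residues at $x_j$ and $x_j^\delta$.

Embed $W(X_\delta)$ in a fixed vector space by recording $\dot v$, the residues, and the values of $\xi\mapsto\dot\xi$ on a large fixed finite subset of $C$. We choose this subset so that no nonzero section of $F(2\sum x_j)$ vanishes on it. Consider a sequence of elements, with $\delta\to 0$, that converges in this space. Then $\xi\mapsto\dot\xi$ converges locally uniformly away from the $x_j$. By the maximum principle, it also converges near $x_j$ once the two polar parts \eqref{polar} are subtracted.

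The variation of a constant section $\theta$ has the same value at both ends of $\ell_j$. At each end, the polar part created by $\ell_j$ contributes nothing to this value, by \eqref{glue}. The polar parts created by the neighboring lines therefore satisfy
\begin{equation}\label{neighbors}
\frac{\theta(v(x_{j-1}^\delta))\,\alpha_j+\theta(v(x_{j+2}))\,\alpha_{j+1}'}{\delta}=O(1),
\end{equation}
the right side being the difference of the regular parts. If $r\geq 5$, then $v(x_{j-1})$ and $v(x_{j+2})$ are independent modulo $T_{x_j}+T_{x_{j+1}}$. If $r=4$, they are nonzero modulo this subspace, and the limits of $\alpha_j$ and $\alpha_{j+1}'$ lie in $\langle T_{x_j},v(x_{j-1})\rangle^\perp$ and $\langle T_{x_{j+1}},v(x_{j+2})\rangle^\perp$, which meet in $0$. In both cases \eqref{neighbors} forces all residues to tend to $0$. So the limit lies in $W(C)$.

If moreover $\theta$ kills $v(x_{j+2})$, then the left side of \eqref{neighbors} kills $v(x_j)$. In the limit this gives $\dot\theta_{x_{j+1}}(v(x_j))=\dot\theta_{x_j}(v(x_j))=-\theta(\dot v(x_j))$, that is, $P(\theta;x_{j+1},x_j)=0$. Hence any limit of the spaces $W(X_\delta)$ lies in the preimage of $K$ in $W(C)$.
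\end{proof}

\begin{cor}\label{largegenus}
Fix $r\geq 5$ and $c\geq 1$. For all large $g$, a general curve of genus $g$ and degree $g+r+c$ has $\Wb=0$.
\end{cor}

\begin{proof}
Let $C$ be a general elliptic curve of degree $r+1+c$. By Lemma~\ref{polylem} with $m=g-1$ large, it suffices to show that an element of $W(C)$ is trivial if it is killed by $P(\theta;x,y)$ for general $x,y$ and all $\theta\in\langle T_x,T_y\rangle^\perp$.

Every divisor $2x+2y$ imposes independent conditions on $H^0(L)$. The same holds for the general subspace $V^\vee$, as failure has codimension $r-2>2$. So the projection $\pi_x\colon C\to\pp^{r-2}$ from $T_x$ is unramified. The map
\[T_x^\perp\to H^0(L(-2x)),\qquad\xi\mapsto\dot\xi_x(v)+\xi(\dot v),\]
is a first-order deformation of $\pi_x$ which preserves its line bundle. By hypothesis it is tangent to the curve, so it comes from a vector field on $C$. A nonzero vector field moves $L(-2x)$, so this deformation is zero. That is, $\dot\xi_x(v)+\xi(\dot v)=h(x)\,\xi(v)$ for some scalar $h(x)$. As the spaces $T_x^\perp$ span $V^\vee$, it follows that $\dot v=Av$ for some $A\in\End V$. Then $\dot\xi=-\xi A+h\xi$, where $h$ is regular and hence constant.
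\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{segre}}

The inequality is necessary, because linear series of degree $d$ and dimension $r$ on a general curve depend on $\rho$ parameters by the Brill--Noether theorem.

Conversely, suppose that $w(d,g)\geq 0$, which implies $d\geq g+r$. We show that a general curve of degree $d$ and genus $g$ is good. Set $d_0=d-(r-1)(g-1)$.
\begin{itemize}
\item Suppose that $d_0\geq 2r-1$. A general rational curve of degree $d-(r-1)g\geq r$ has balanced normal bundle \cite{Sacchiero}. So $H^1(N_f^\vee\otimes N_f)=0$, and it is good. Apply Proposition~\ref{longprop} $g$ times, smoothing after each step.
\item Suppose that $r+1\leq d_0\leq 2r-2$. By Corollary~\ref{2r-2} and Lemma~\ref{faithful}, a general elliptic curve of degree $d_0$ satisfies the hypothesis of Proposition~\ref{longprop}. Apply that proposition $g-1\geq 1$ times.
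\item Suppose that $d_0\leq r$. Set $m=r+1-d_0$ and $b=g-1-m$, so that
\begin{equation}\label{bm}
d=r+1+(r-1)b+(r-2)m,\qquad g=1+b+m,\qquad w(d,g)=(r-2)b-3m.
\end{equation}
Then $b\geq 1$. The curve of Proposition~\ref{enough} has $\dim\Wb=(r-2)b\geq 3m$, so it carries $m$ independent triples. Proposition~\ref{shortprop} now gives a good curve of degree $d$ and genus $g$.
\end{itemize}
By Lemma~\ref{corank}, $\kappa_f$ is surjective for a general BN-curve. As $H^1(f^*T_{\pp^r})=0$, the map $f\mapsto N_f$ to the stack of vector bundles on $C$ is smooth at $f$. Bundles of fixed rank and degree form an irreducible stack, in which the stable ones are dense. This proves the theorem. The corollary follows, since its conclusion holds for a general stable bundle \cite{Lange}. \qed

\subsection{Proof of Theorem~\ref{moduli}}

The case $w(d,g)\geq 0$ was just treated. If $d\leq g+r$, the general series is complete. A deformation preserving $N_f$ preserves $L$, so $\ker\kappa_f=\mathfrak{pgl}(V)$. Since $H^1(f^*T_{\pp^r})=0$ by the Gieseker--Petri theorem, $\rk\kappa_f=\rho$. In the remaining cases it suffices, by Lemma~\ref{corank}, to show that $\Wb=0$ for a general curve.

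Suppose that $d\geq(r-2)g+3$ and $w(d,g)<0$. Then \eqref{bm} holds with $b\geq 0$ and $3m>(r-2)b$. On the curve of Proposition~\ref{enough} there are $m$ triples with zero common kernel. For $b\geq 1$, we take the $\lfloor(r-2)b/3\rfloor<m$ given triples, one further triple containing the given pair, and arbitrary others. For $b=0$, a single triple already suffices, as $\dim\Wb\in\{0,1,3\}$. Proposition~\ref{shortprop} then gives $\Wb=0$.

Finally, fix $c=d-g-r\geq 1$, so that $w(d,g)=(r+1)c-(r^2-2r)(g-1)$. We have shown that $\Wb=0$ for a general curve whenever
\begin{equation}\label{band}
\frac{(r+1)c}{r^2-2r}\leq g-1\leq\frac{c}{r-3},
\end{equation}
and that the theorem holds for all smaller $g$. By Lemma~\ref{polylem}, vanishing of $\Wb$ for $(d,g)$ implies vanishing for $(d+m,g+m)$ for every $m\geq 4$. For large $c$, the interval \eqref{band} contains four consecutive integers, so there are no exceptions. Each of the finitely many other values of $c$ has only finitely many exceptions. For $r\geq 5$ this is Corollary~\ref{largegenus}, and for $r=4$ it holds because \eqref{band} contains $g-1=c$. \qed

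\end{document}
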